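\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{bbm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\one}{\mathbbm{1}}

\title{Compactness in $GBD$ by averaging over directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the compactness theorem in $GBD$ of Almi and Tasso, including the bound on the perimeter of the set where the sequence diverges. The proof rests on a Gaussian integral which expresses $u/\sqrt{1+|u|^2}$ as an average of truncated projections of~$u$. It needs no Korn-type inequality, no choice of a special basis, and no compactness argument on one-dimensional slices.
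\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the following theorem of Almi and Tasso~\cite[Theorem~1.1]{AT}. The notation is explained in Section~\ref{s:preliminaries}. As in~\cite{AT}, perimeters and reduced boundaries are relative to~$U$.

\begin{theorem}
\label{t:main}
Let $U\subseteq\R^n$ be open and bounded, and let $(u_k)_k$ be a sequence in $GBD(U)$ with
\begin{equation}
\label{e:bound}
M:=\sup_{k\in\mathbb N}\,\hat\mu_{u_k}(U)<+\infty\,.
\end{equation}
Then there are a subsequence, not relabelled, and $u\in GBD(U)$ with the following properties. The set
\[
A:=\{x\in U:\ |u_k(x)|\to+\infty\text{ as }k\to\infty\}
\]
has finite perimeter, $u_k\to u$ a.e.~in $U\setminus A$, $u=0$ in~$A$, and
\begin{equation}
\label{e:perimeter}
\HH^{n-1}(\partial^*A)\le\lim_{\sigma\to\infty}\,\liminf_{k\to\infty}\,\HH^{n-1}(J^\sigma_{u_k})\,.
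\end{equation}
\end{theorem}

Dal Maso~\cite{DM} proved compactness in $GBD$ under an additional integral bound on~$u_k$, which rules out the set~$A$. Chambolle and Crismale~\cite{CC1} removed that bound for sequences of bounded Griffith energy in $GSBD$, by means of the Korn--Poincar\'e inequality of~\cite{CCF}. The proof of Theorem~\ref{t:main} in~\cite{AT} avoids this inequality. It constructs an orthonormal basis whose coordinate hyperplanes are mostly avoided by $u_k/|u_k|$, and estimates the translations of the truncated components of~$u_k$ in that basis. It then obtains~\eqref{e:perimeter} by following the large jumps on each slice, along subsequences depending on the slice. Later, Chambolle and Crismale~\cite{CC2} used a Korn--Poincar\'e inequality and a multiscale construction to prove a finer result, which also describes $u_k$ inside~$A$ up to piecewise rigid motions. We do not address this refinement, nor the semicontinuity statements of~\cite{CC1} that are specific to $GSBD$.

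Our starting point is the identity
\begin{equation}
\label{e:intro}
\frac{u(x)}{\sqrt{1+|u(x)|^2}}=2\pi\int_{\R^n}\tau\big(u(x)\cdot h\big)\,h\,e^{-\pi|h|^2}\,\di h\,,\qquad \tau(t):=\int_0^te^{-\pi s^2}\,\di s\,.
\end{equation}
The $GBD$ bound controls the derivative of $\tau(u\cdot h)$ in the direction~$h$. For small $r>0$ we may therefore replace $u(x)$ by $u(x+rh)$ in the integral, with a small error in~$L^1$. After this replacement the integral is bounded in $W^{1,1}$ by a constant which depends on~$r$ but not on~$u$, and Rellich's theorem gives compactness. The remaining assertions follow from the lower semicontinuity of the variation, applied to compactly supported functions of $u_k\cdot\xi$.

The closest earlier argument is that of Almi, Davoli, Kubin, and Tasso~\cite{ADKT}, who also treat the direction as a variable. For a nonlocal energy, they estimate the translations of $\arctan(u(x)\cdot\xi)$ in both $x$ and~$\xi$. Here, \eqref{e:intro} leaves only one translation to estimate, the one along~$h$, and yields the limit function explicitly. The underlying mechanism is that of velocity averaging in kinetic theory~\cite{GLPS}, in particular of its versions exploiting regularity in the velocity variable~\cite{Bou,JP}, although no result of that theory is used. Our regularization is also a nonlinear analogue of the matrix-valued mollifiers used for nonlocal spaces of vector fields~\cite{Men,DMT}. Finally, the use of generic directions and the integration over the sphere in the proof of~\eqref{e:perimeter} are as in~\cite{CC1,AT}, and the use of a weak$^*$ limit of the measures~$\hat\mu_{u_k}$ follows~\cite{DM}.

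\section{Preliminaries and notation}
\label{s:preliminaries}

Throughout, $U\subseteq\R^n$ is open and bounded, $U_t:=\{x\in U:\operatorname{dist}(x,\partial U)>t\}$, and $\mathcal M_b^+(U)$ is the set of finite nonnegative Radon measures on~$U$. We write $\LL^n$ and $\HH^k$ for the Lebesgue and Hausdorff measures, and $\one_E$ for the characteristic function of~$E$. Given $\xi\in\Sph$, $y\in\Pi^\xi:=\xi^\perp$, $B\subseteq U$, $f\colon U\to\R$, and $u\colon U\to\R^n$, we set
\[
B^\xi_y:=\{t\in\R:y+t\xi\in B\}\,,\qquad f^\xi_y(t):=f(y+t\xi)\,,\qquad \hat u^\xi_y:=(u\cdot\xi)^\xi_y\,.
\]
For a measurable function $v$ of one or several variables, $J_v$ is its approximate jump set, $\nu_v$ the normal to~$J_v$, $[v]:=v^+-v^-$ the jump, and $J_v^\sigma:=\{x\in J_v:|[v](x)|\ge\sigma\}$.

We need three elementary facts on the distributional derivative $D_\xi f$ of $f\in L^1(U)$. First, for $\lambda\in\mathcal M^+_b(U)$, $D_\xi f$ is a measure with $|D_\xi f|\le\lambda$ if and only if
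\begin{equation}
\label{e:dual}
\Big|\int_Uf\,\nabla\varphi\cdot\xi\,\di x\Big|\le\int_U|\varphi|\,\di\lambda\qquad\text{for every }\varphi\in C^1_c(U)\,.
\end{equation}
Hence this inequality is preserved under $L^1$-convergence of~$f$ and weak$^*$ convergence of~$\lambda$. Likewise, $|D_\xi f|(U)$ is lower semicontinuous in~$L^1(U)$. Second, by mollification,
\begin{equation}
\label{e:translation}
\int_{U_t}|f(x+t\xi)-f(x)|\,\di x\le t\,|D_\xi f|(U)\qquad\text{for every }t>0\,.
\end{equation}
Third, for every open $V\subseteq U$ we have~\cite[Theorem~3.103]{AFP}
\begin{equation}
\label{e:slicing}
|D_\xi f|(V)=\int_{\Pi^\xi}|Df^\xi_y|(V^\xi_y)\,\di\HH^{n-1}(y)\,,
\end{equation}
where a variation is $+\infty$ if the derivative is not a finite measure.

A measurable function $u\colon U\to\R^n$ belongs to $GBD(U)$ if there is $\lambda\in\mathcal M_b^+(U)$ such that the following conditions, which are equivalent by~\cite[Theorem~3.5]{DM}, hold for every $\xi\in\Sph$:
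\begin{itemize}
\item[(a)] $|D_\xi(\vartheta(u\cdot\xi))|\le\lambda$ for every $\vartheta\in C^1(\R;[-\frac12,\frac12])$ with $0\le\vartheta'\le1$;
\item[(b)] $\hat u^\xi_y\in BV_{loc}(U^\xi_y)$ for $\HH^{n-1}$-a.e.~$y\in\Pi^\xi$ and, for every Borel set $B\subseteq U$,
\[
\int_{\Pi^\xi}\Big(|D\hat u^\xi_y|\big(B^\xi_y\setminus J^1_{\hat u^\xi_y}\big)+\HH^0\big(B^\xi_y\cap J^1_{\hat u^\xi_y}\big)\Big)\,\di\HH^{n-1}(y)\le\lambda(B)\,.
\]
\end{itemize}
The smallest such $\lambda$ is the measure $\hat\mu_u$ of~\cite[Definition~4.16]{DM}.

The only fine property of $GBD$ that we use is the slicing of the jump set, which is needed for~\eqref{e:perimeter} alone. By~\cite[Theorems~6.2 and~8.1]{DM}, the set $J_u$ is countably $(\HH^{n-1},n-1)$-rectifiable and, for every $\xi\in\Sph$ and $\HH^{n-1}$-a.e.~$y\in\Pi^\xi$, each $t\in J_{\hat u^\xi_y}$ satisfies $y+t\xi\in J_u$ and $|[\hat u^\xi_y](t)|=|[u](y+t\xi)\cdot\xi|$. Thus $J^\sigma_{\hat u^\xi_y}\subseteq(J_u^\sigma)^\xi_y$, and the area formula gives
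\begin{equation}
\label{e:jumps}
\int_{\Pi^\xi}\HH^0\big(J^\sigma_{\hat u^\xi_y}\big)\,\di\HH^{n-1}(y)\le\int_{J^\sigma_u}|\nu_u\cdot\xi|\,\di\HH^{n-1}\qquad\text{for every }\sigma>0\,.
\end{equation}

\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}

For $p,h\in\R^n$ we define
\[
\Phi(p):=\frac{p}{\sqrt{1+|p|^2}}\,,\qquad\gamma(h):=e^{-\pi|h|^2}\,,\qquad K(p,h):=-\tau(p\cdot h)\,\nabla\gamma(h)\,,
\]
with $\tau$ as in~\eqref{e:intro}. Note that $|\tau|\le\frac12$, $0<\tau'\le1$, and $K(0,\cdot)=0$. The first of our two lemmas contains~\eqref{e:intro}, together with a bound on~$K$ which is uniform in~$p$.

\begin{lemma}
\label{l:kernel}
There is a dimensional constant $C_n$ such that, for every $p\in\R^n$,
\[
\int_{\R^n}K(p,h)\,\di h=\Phi(p)\qquad\text{and}\qquad\int_{\R^n}|\nabla_hK(p,h)|\,\di h\le C_n\,.
\]
\end{lemma}

\begin{proof}
Let $T$ be the linear map which dilates by $\sqrt{1+|p|^2}$ along~$p$ and is the identity on~$p^\perp$. Then $\det T=\sqrt{1+|p|^2}$ and $|Th|^2=|h|^2+(p\cdot h)^2$, so that $\tau'(p\cdot h)\gamma(h)=\gamma(Th)$. Since $\gamma$ has integral~$1$, an integration by parts gives
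\[
\int_{\R^n}K(p,h)\,\di h=p\int_{\R^n}\gamma(Th)\,\di h=\Phi(p)\,.
\]
Moreover, $\tau'(p\cdot h)|\nabla\gamma(h)|=2\pi|h|\gamma(Th)\le|\nabla\gamma(Th)|$. Hence
\[
|\nabla_hK(p,h)|\le\tfrac12|\nabla^2\gamma(h)|+|p|\,|\nabla\gamma(Th)|\,.
\]
As $|p|\le\det T$, we can take $C_n:=\frac12\|\nabla^2\gamma\|_{L^1}+\|\nabla\gamma\|_{L^1}$.
\end{proof}

The second lemma is the chain rule for truncations which need not be monotone.

\begin{lemma}
\label{l:chain}
Let $u\in GBD(U)$ and $\xi\in\Sph$, and let $\theta\in C^1(\R)$ satisfy $\sup\theta-\inf\theta\le1$ and $|\theta'|\le L$. Then
\begin{equation}
\label{e:chain1}
|D_\xi(\theta(u\cdot\xi))|\le\max\{1,L\}\,\hat\mu_u
\end{equation}
as measures on~$U$ and, for every $\sigma\ge1$,
\begin{equation}
\label{e:chain2}
|D_\xi(\theta(u\cdot\xi))|(U)\le L\sigma\,\hat\mu_u(U)+\int_{J^\sigma_u}|\nu_u\cdot\xi|\,\di\HH^{n-1}\,.
\end{equation}
\end{lemma}

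\begin{proof}
Let $I\subseteq\R$ be open and $g\in BV_{loc}(I)$. We have $|D(\theta(g))|\le L|Dg|$, and every jump of $\theta(g)$ has size at most~$1$. Therefore, for $\sigma\ge1$,
\begin{equation}
\label{e:1d}
|D(\theta(g))|(I)\le L\,|Dg|(I\setminus J^\sigma_g)+\HH^0(J_g^\sigma)\,.
\end{equation}
We apply this to $g=\hat u^\xi_y$ on $I=V^\xi_y$, with $V\subseteq U$ open, and integrate in~$y$ using~\eqref{e:slicing} and~(b). For $\sigma=1$ we get~\eqref{e:chain1} on open sets, hence on Borel sets by outer regularity. To get~\eqref{e:chain2} we take $V=U$, and use~\eqref{e:jumps} together with
\[
|Dg|(I\setminus J^\sigma_g)\le\sigma\big(|Dg|(I\setminus J^1_g)+\HH^0(J^1_g)\big)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We choose Borel representatives of the functions~$u_k$ and extend them by zero outside~$U$.

\smallskip
\emph{Step 1: compactness.} For $r>0$ and $x\in\R^n$ let
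\[
w_{k,r}(x):=\int_{\R^n}K\big(u_k(x+rh),h\big)\,\di h=\frac1{r^n}\int_UK\Big(u_k(z),\frac{z-x}{r}\Big)\,\di z\,.
\]
The first expression shows that $|w_{k,r}|\le\|\nabla\gamma\|_{L^1}$. In the second one, $x$ appears only in the second argument of~$K$. By Lemma~\ref{l:kernel} and Fubini's theorem, $w_{k,r}$ therefore has a weak gradient, and
\[
\int_{\R^n}|\nabla w_{k,r}|\,\di x\le\frac1r\int_U\int_{\R^n}|\nabla_hK(u_k(z),h)|\,\di h\,\di z\le\frac{C_n\LL^n(U)}{r}\,.
\]
By Rellich's theorem on a ball containing~$U$, the sequence $(w_{k,r})_k$ is relatively compact in $L^1(U;\R^n)$ for each fixed~$r$.

Next, fix $h\ne0$ and apply~\eqref{e:translation} and~\eqref{e:chain1} with $\xi=h/|h|$ and $\theta(t)=\tau(|h|t)$. Using $|\tau|\le\frac12$ on $U\setminus U_{r|h|}$, we find
\[
\int_U\big|\tau(u_k(x+rh)\cdot h)-\tau(u_k(x)\cdot h)\big|\,\di x\le r|h|(1+|h|)M+\LL^n(U\setminus U_{r|h|})\,.
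\]
We multiply by $|\nabla\gamma(h)|$ and integrate in~$h$. Since $\Phi(u_k(x))=\int K(u_k(x),h)\,\di h$, this gives
\[
\sup_k\|w_{k,r}-\Phi(u_k)\|_{L^1(U)}\le\int_{\R^n}\Big(r|h|(1+|h|)M+\LL^n(U\setminus U_{r|h|})\Big)|\nabla\gamma(h)|\,\di h\,.
\]
The right-hand side tends to~$0$ as $r\to0$, by dominated convergence. Hence $(\Phi(u_k))_k$ is totally bounded in $L^1(U;\R^n)$.

We now fix, for the rest of the proof, a subsequence such that
\[
\Phi(u_k)\to w\quad\text{a.e.~in }U\,,\qquad\hat\mu_{u_k}\stackrel{*}{\rightharpoonup}\lambda\in\mathcal M^+_b(U)\,.
\]
The map $\Phi$ is a homeomorphism of $\R^n$ onto the open unit ball, and $|\Phi(p)|\to1$ exactly when $|p|\to\infty$. So $A=\{|w|=1\}$ up to a null set, and $u_k\to\Phi^{-1}(w)$ a.e.~in $U\setminus A$. We set $u:=\Phi^{-1}(w)$ on $\{|w|<1\}\setminus A$, and $u:=0$ elsewhere.

\smallskip
\emph{Step 2: limits of truncations.} Let $G$ be the set of $\xi\in\Sph$ such that $w\cdot\xi\ne0$ a.e.~in~$A$. Since $|w|=1$ a.e.~in~$A$, Fubini's theorem shows that $\HH^{n-1}(\Sph\setminus G)=0$. For $\xi\in G$,
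\[
|u_k\cdot\xi|=\sqrt{1+|u_k|^2}\;|\Phi(u_k)\cdot\xi|\to+\infty\qquad\text{a.e.~in }A\,.
\]
Fix $\eta\in C^1_c(\R;[0,1])$ with $\eta(0)=1$ and $|\eta'|\le1$. For a bounded $\theta\in C^1(\R)$ and $R\ge1$, put $\theta_R(t):=\theta(t)\eta(t/R)$. As $\theta_R$ has compact support, dominated convergence gives, for every $\xi\in G$,
\begin{equation}
\label{e:limit}
\theta_R(u_k\cdot\xi)\ \xrightarrow{k\to\infty}\ \one_{U\setminus A}\,\theta_R(u\cdot\xi)\ \xrightarrow{R\to\infty}\ \one_{U\setminus A}\,\theta(u\cdot\xi)\qquad\text{in }L^1(U)\,.
\end{equation}

\smallskip
\emph{Step 3: the perimeter of $A$.} Take $\theta\equiv1$. Then Lemma~\ref{l:chain} applies to~$\theta_R$ with $L=1/R$, and the last function in~\eqref{e:limit} is $1-\one_A$. Letting first $k\to\infty$ and then $R\to\infty$ in~\eqref{e:chain1}, we get $|D_\xi\one_A|\le\lambda$ for every $\xi\in G$. Since $G$ spans~$\R^n$, the set $A$ has finite perimeter in~$U$.

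For fixed $\sigma\ge1$ we take the same limits in~\eqref{e:chain2}, where the first term on the right is at most $\sigma M/R$. Denoting by $\nu_A$ the normal to~$\partial^*A$, we obtain
\[
\int_{\partial^*A}|\nu_A\cdot\xi|\,\di\HH^{n-1}=|D_\xi\one_A|(U)\le\liminf_{k\to\infty}\int_{J^\sigma_{u_k}}|\nu_{u_k}\cdot\xi|\,\di\HH^{n-1}\qquad\text{for }\xi\in G\,.
\]
The integral $\int_{\Sph}|\nu\cdot\xi|\,\di\HH^{n-1}(\xi)$ is the same positive number for all unit vectors~$\nu$. Integrating in~$\xi$ and using Fatou's lemma and Tonelli's theorem, we deduce
\[
\HH^{n-1}(\partial^*A)\le\liminf_{k\to\infty}\,\HH^{n-1}(J^\sigma_{u_k})\,.
\]
The right-hand side is nonincreasing in~$\sigma$, and~\eqref{e:perimeter} follows as $\sigma\to\infty$.

\smallskip
\emph{Step 4: $u\in GBD(U)$.} Let $\vartheta$ be as in~(a), and take $\theta:=\vartheta-\vartheta(0)$. The values of~$\theta$ lie in an interval of length~$1$ containing~$0$, hence so do those of~$\theta_R$. Moreover, $|\theta_R'|\le1+1/R$. By~\eqref{e:chain1},
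\[
|D_\xi(\theta_R(u_k\cdot\xi))|\le(1+1/R)\,\hat\mu_{u_k}\,.
\]
Since $u=0$ in~$A$ and $\theta(0)=0$, the last function in~\eqref{e:limit} is now $\vartheta(u\cdot\xi)-\vartheta(0)$. Letting $k\to\infty$ and then $R\to\infty$, we get, for every $\xi\in G$,
\[
\Big|\int_U\vartheta(u\cdot\xi)\,\nabla\varphi\cdot\xi\,\di x\Big|\le\int_U|\varphi|\,\di\lambda\qquad\text{for every }\varphi\in C^1_c(U)\,.
\]
The left-hand side is continuous in~$\xi$ and $G$ is dense in~$\Sph$, so the inequality holds for every $\xi\in\Sph$. By~\eqref{e:dual}, this is condition~(a).
\end{proof}

\begin{remark}
The proof gives two further facts along the chosen subsequence. By Step~1, the directions $u_k/|u_k|$ converge a.e.~in~$A$, with limit~$w$. By Step~4, $\hat\mu_u\le\lambda$, and therefore $\hat\mu_u(U)\le\liminf_k\hat\mu_{u_k}(U)$, with no additional term on~$\partial^*A$.
\end{remark}

\end{document}
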